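\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\Cm}{|\mathcal C_{\max}|}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Poi}{\mathrm{Poi}}

\title{Sharp tails for the largest cluster\\ in critical inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that the largest cluster of a critical rank-1
inhomogeneous random graph is $\omega$ times larger, or $\omega$ times smaller,
than usual. We prove matching non-asymptotic bounds on both tails, without any
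regularity assumption on the vertex weights. For weights with a finite third
moment, they lead to the logarithmic asymptotics of both tails, including the
constants.

For power-law weights with exponent $\tau\in(3,4)$, the upper tail is
$\exp(-\Theta(\omega^{\tau-1}))$, with an explicit constant. The lower tail has a
transition at $\tau_*=(5+\sqrt5)/2$. It is
$\exp(-\Theta(\omega^{(\tau-1)/(\tau-2)}))$ for $\tau>\tau_*$, and
$\exp(-\Theta(\omega^{1/(\tau-3)}))$ for $\tau<\tau_*$ down to cluster sizes
comparable to the maximal degree. At $\tau_*$ there is a logarithmic correction.
\end{abstract}

\section{Introduction and results}

Van der Hofstad \cite{Hof} found the order of the largest cluster in critical
rank-1 inhomogeneous random graphs. He showed that the cluster is within a
factor $\omega$ of this order with probability $1-O(1/\omega)$. In this paper we
determine the true decay of the two error probabilities, and we do so for
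general weight sequences.

\subsection{The model}

Let $w_1,\dots,w_n\ge0$ be vertex weights, and write
\[
 \ell=\sum_i w_i,\qquad \nu=\frac1\ell\sum_i w_i^2,\qquad
 \|w\|_3=\Big(\sum_i w_i^3\Big)^{1/3},\qquad k_*=\frac{\ell}{\|w\|_3}.
\]
In the Norros--Reittu graph \cite{NR}, the edges $ij$ are present independently
with probabilities $1-\e^{-w_iw_j/\ell}$. We write $\mathcal C(i)$ for the cluster
of $i$, and $\Cm$ for the largest number of vertices in a cluster. The
\emph{weight} of $R\subseteq[n]$ is $w(R)=\sum_{i\in R}w_i$. Vertices of weight
zero are isolated, and we ignore them. The graph is critical when $\nu$ is close
to $1$, and we assume throughout that $1/2\le\nu\le2$.

The setting of \cite{Hof} is the following. Let $W\geq0$ have distribution
function $F$, let $G(u)=\inf\{x\geq0\colon 1-F(x)\le u\}$, and take
\begin{equation}\label{weights}
 w_j=(1+\vep_n)G(j/n),\qquad\text{where}\qquad \E[W^2]=\E[W]=\mu\in(0,\infty).
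\end{equation}
We write $a\asymp b$ when $a/b$ is bounded above and below by positive
constants, $a\sim b$ when $a/b\to1$, and $a\ll b$ when $a/b\to0$. The size $k$
is always a positive integer.

\subsection{Results}

We begin with the weights \eqref{weights}. For $v\in\mathbb R$, let
$\pi_v(ds)=(2\pi s^3)^{-1/2}\e^{-v^2s/2}ds$ on $(0,\infty)$, and let $r(v)>0$ be the
unique zero of
\begin{equation}\label{Lambda}
 r\mapsto\Lambda(v,r)=\int_0^1(\e^{rs}-1)\,\pi_v(ds)-\pi_v(1,\infty).
\end{equation}
The function $v\mapsto r(v)$ is continuous and is $O((1+|v|)\e^{-v^2/2})$. Set
$\kappa=\int_0^\infty r(v)\,dv$.

\begin{theorem}[Tails for finite third moment]\label{thm:gauss}
Assume \eqref{weights} with $\sigma=\E[W^3]/\mu<\infty$ and $\vep_n=O(n^{-1/3})$.
\begin{itemize}
\item[(a)] If $n^{2/3}\ll k\ll n$, then
$-\log\prob(\Cm\ge k)\sim \sigma k^3/(8\mu^2n^2)$.
\item[(b)] If $1\ll k\ll n^{2/3}$, then
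$-\log\prob(\Cm\le k)\sim \kappa\mu\,\sigma^{-1/2}\,nk^{-3/2}$.
\end{itemize}
\end{theorem}

For $\tau\in(3,4)$, put $\delta=\tau-2$, $\rho=\delta/(\delta+1)$ and
$\beta=\delta/(\delta^2-1)$. Let $\varphi=(1+\sqrt5)/2$ and $\tau_*=2+\varphi$, so that
$\beta>1$ precisely when $\tau<\tau_*$. Define
\[
 g_z(x)=zx^2-\log\big(1+(1-\e^{-x})(\e^{zx}-1)\big),\qquad
 I_\tau=(\tau-1)\sup_{z\ge0}\int_0^\infty g_z(x)x^{-\tau}dx .
\]

\begin{theorem}[Tails for $\tau\in(3,4)$]\label{thm:stable}
Assume \eqref{weights}, where $x^{\tau-1}[1-F(x)]\to c_F\in(0,\infty)$ as
$x\to\infty$ for some $\tau\in(3,4)$, and $\vep_n=O(n^{-(\tau-3)/(\tau-1)})$.
\begin{itemize}
\item[(a)] If $n^\rho\ll k\ll n$, then
$-\log\prob(\Cm\ge k)\sim I_\tau c_F\,n\,(k/(\mu n))^{\tau-1}$, and $0<I_\tau<\infty$.
\item[(b)] Write $\omega=n^\rho/k$. There is an $\omega_0$ such that, for $n$ large
and uniformly in $1\le k\le n^\rho/\omega_0$,
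\[
 -\log\prob(\Cm\le k)\asymp
 \begin{cases}
 \omega^{(\tau-1)/(\tau-2)}&\text{if }\tau>\tau_*,\\
 \omega^{\varphi}\log(2+\omega\wedge k)&\text{if }\tau=\tau_*,\\
 \omega^{1/(\tau-3)}\wedge nk^{-(\tau-2)}&\text{if }\tau<\tau_*.
 \end{cases}
\]
\item[(c)] Let $A_\tau=(\tau-1)\Gamma(-\delta)c_F/\mu$ and
$d_\tau=(\delta-1)(\delta^{\delta}A_\tau)^{-1/(\delta-1)}c_F^{\beta}$.
If $n^{1/(\tau-1)}\ll k\ll n^\rho$, then
\[
 -\log\prob(\Cm\le k)\sim
 \begin{cases}
 d_\tau\varphi\,\omega^\varphi\log\omega&\text{if }\tau=\tau_*,\\
 d_\tau\big(\sum_{j\ge1}j^{-\beta}\big)\,\omega^{1/(\tau-3)}&\text{if }\tau<\tau_*.
 \end{cases}
\]
\end{itemize}
\end{theorem}

These theorems come from bounds for \emph{arbitrary} weights. In those bounds,
$c,C$ are absolute positive constants, and $c_b,C_b,k_b$ depend only on $b$. The
upper tail is governed by
\[
 J(t)=\sup_{\lambda\ge0}\Big\{\lambda t-\sum_i
 \log\big(1+(1-\e^{-w_it/\ell})(\e^{\lambda w_i}-1)\big)\Big\}.
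\]

\begin{theorem}[Upper tail for arbitrary weights]\label{thm:up}
For $b\in(1,2]$ and $k\ge C_bk_*$,
\[
 \prob(\Cm\ge k)\le2\e^{-J(k/b)}+\e^{-c_bk}.
\]
If also $k\le c_b\ell$, then
\[
 \prob(\Cm\ge k)\ge\tfrac14\e^{-bJ(bk)}-\e^{-c_bk}.
\]
\end{theorem}

The lower tail involves two rates. Let $f(x)=\e^{-x}-1+x$ and
\[
 \psi(y)=\frac1\ell\sum_iw_if(w_iy),\qquad
 \chi(s,y)=\frac1\ell\sum_iw_i\big(1-\e^{-s-w_iy}\big).
\]
Define $\theta_k$ by $\psi(\theta_k)=1/k$. For $s>0$, let $\Phi(s)\in(0,1)$ be the
unique positive solution $y$ of $\chi(s,y)=y$. Put
$h(a,t)=\sup_{s>0}\{a\Phi(s)-st\}\in[0,a]$. The \emph{bulk rate} and the
\emph{hub rate} are
\[
 B(k)=\frac{\ell\theta_k}{k},\qquad H(t)=\sum_i\big(h(w_i,t)-1\big)_+ .
\]

\begin{theorem}[Lower tail for arbitrary weights]\label{thm:low}
There is an absolute constant $\lambda_0\in(0,1/2)$ with the following property. If
\begin{equation}\label{crit}
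 1\le k\le k_*\qquad\text{and}\qquad
 |\nu-1|+\frac1\ell\sum_{i\colon w_i>k}w_i^2\le\frac{\lambda_0}{k\theta_k},
\end{equation}
then, for every $b\in(1,2]$,
\[
 \max\Big\{cB(k),\ \frac{H(bk)}b-C_bB(k)\Big\}-2
 \le-\log\prob(\Cm\le k)\le bH(k/b)+C_bB(k).
\]
\end{theorem}

Thus the exponent is of order $B+H$, up to a factor $2$ in the argument of $H$.
The bounds also give the leading constant when $H$ dominates and varies
regularly. In the window \eqref{window} below, condition \eqref{crit} holds
whenever $\max_iw_i\le k\le k_*$.

\begin{corollary}[Universal bounds in the critical window]\label{cor}
If
\begin{equation}\label{window}
 |\nu-1|\le\lambda_0\|w\|_3^2/(3\ell),
\end{equation}
then, for all $k\ge1$,
\[
 \prob(\Cm\ge k)\le C\e^{-c\min\{(k/k_*)^2,\,k\}},\qquad
 \prob(\Cm\le k)\le C\e^{-c\min\{(k_*/k)^{3/2},\,k\}}.
\]
Neither of the exponents $2$ and $3/2$ can be increased.
\end{corollary}

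\subsection{Discussion and related results}

\paragraph{Why the golden ratio appears.}
The following heuristic explains Theorem \ref{thm:stable}(b). About
$B\asymp\omega^{1+1/\delta}$ clusters are near size $k$, and each of them costs a
constant factor to keep small. In addition, the cluster of a vertex of weight
$w\gg k^{1/\delta}$ is typically much larger than $k$. Keeping it small costs
$(w^\delta/k)^{1/(\delta-1)}$ in the exponent, which is $(B/j)^\beta$ for the $j$th
heaviest vertex. The sum over $j\le B$ is of order $B$ if $\beta<1$, and is
dominated by its first terms if $\beta>1$. The borderline $\beta=1$ is the
equation $\delta^2=\delta+1$.

\paragraph{Earlier work on the upper tail.}
The scaling limits of the cluster sizes were found in \cite{BHL1,Tur} for finite
third moment, and in \cite{BHL2} for $\tau\in(3,4)$. Hutchcroft's universal
tightness theorem \cite{Hut} gives an exponential upper tail relative to the
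median on any weighted graph. For Pareto weights and a restricted range of
$\omega$, De Ambroggio and Pachon \cite{DP} proved the bounds $\e^{-c\omega^3}$ for
$\tau>4$ and $\e^{-c\omega}$ for $\tau\in(3,4)$. See also \cite{Saf} for exponential
bounds under a third moment assumption.

The constant $I_\tau$, and the exponential tilt that we use, come from
\cite{AHKL,HKL}. Those papers give finer asymptotics than ours, for the tail of
the scaling limit, so that $n\to\infty$ first. The constant $1/8$ goes back to
Pittel \cite{Pit} for the Erd\H os--R\'enyi graph; see also \cite{Rob}.
Bhamidi, Budhiraja and Ray \cite{BBR} recently obtained it for cluster weights
in rank-1 graphs in which each vertex is negligible. Their upper bound on the
probability assumes $\log n=O(\omega^3)$. Theorem \ref{thm:gauss}(a) overlaps with
their result, while Theorem \ref{thm:up} also allows hubs.

\paragraph{Earlier work on the lower tail.}
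Pittel \cite{Pit} found the lower tail of the Erd\H os--R\'enyi scaling limit,
with exponent $3/2$. De Ambroggio \cite{DeA} proved the bound
$\e^{-c\omega^{3/2}}$ by probabilistic means, for that graph and for percolation
on random regular graphs. For the weights of Theorem \ref{thm:stable}, the only
earlier bounds that we know are polynomial \cite{Hof,DP,Hut}. The transition at
$\tau_*$ appears to be new.

\paragraph{Irregular weights.}
The scale $k_*$ is the analogue of the one found by Hatami and Molloy \cite{HM}
for the configuration model, under a bound on the maximal degree. It also
underlies the entrance boundary of the multiplicative coalescent \cite{AL}.
Suppose that $G(u)=u^{-1/(\tau-1)}L(u)$ with $L$ slowly varying, and tune $\vep_n$
so that \eqref{window} holds. For $3\le\tau<4$, Corollary \ref{cor} gives the
order $n^{(\tau-2)/(\tau-1)}/L(1/n)$ predicted in \cite[Section 1.3]{Hof}. For
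$\tau=4$ and constant $L$ it gives $n^{2/3}(\log n)^{-1/3}$, which corrects that
prediction by a logarithm.

\paragraph{What remains open.}
For $\tau_*<\tau<4$ we determine the order of $\log\prob(\Cm\le k)$, but not the
leading constant. For arbitrary weights, Theorem \ref{thm:low} does not cover
those $k<\max_iw_i$ for which \eqref{crit} fails.

\section{Strategy of the proof}

Theorem \ref{thm:up} follows from one change of measure, in Section \ref{sec:up}.
The main work is Theorem \ref{thm:low}, which we now reduce to four
propositions. Whenever \eqref{crit} is assumed, we abbreviate
\[
 \theta=\theta_k,\qquad B=B(k),\qquad \Delta=1/(k\theta).
\]
Let $q(R)$ be the probability that all clusters of the subgraph induced by $R$
have at most $k$ vertices, and let $\vep(R)=1-\ell^{-1}\sum_{i\in R}w_i^2$.

\begin{proposition}[The hubs are costly]\label{p:hubs}
Assume \eqref{crit}. Let $b\in(1,2]$, $k\ge k_b$ and
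$D\subseteq\{i\colon w_i\theta>1/8\}$. Then
\[
 \prob(\Cm\le k)\le2\exp\Big(-\sum_{j\in D}\big(h(w_j,bk)/b-C_b\big)\Big).
\]
\end{proposition}

\begin{proposition}[The bulk is costly]\label{p:bulk}
Under \eqref{crit}, $\prob(\Cm\le k)\le3\e^{-cB}$.
\end{proposition}

\begin{proposition}[Keeping one cluster small]\label{p:one}
For $b\in(1,2]$, $k\ge k_b$ and $j\in[n]$,
\[
 -\log\prob(|\mathcal C(j)|\le k)\le b\,h(w_j,k/b)+C_b.
\]
\end{proposition}

\begin{proposition}[Keeping all light clusters small]\label{p:light}
Assume \eqref{crit} and $k\ge8$, and let $\gamma_0=1/240$. There is an absolute
constant $K$ such that, for every $R\subseteq\{i\colon w_i\theta\le\gamma_0\}$,
\[
 -\log q(R)\le V(R):=1+\frac K{k^2}\Big(\frac{\ell}{\Delta+\vep(R)}+w(R)\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We use the following facts from Lemmas \ref{l:psi} and \ref{l:Phi} below. We have
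$B\ge1$ and $\ell\le2k^2B$. At most $3\gamma^{-3}B$ vertices satisfy
$w_i\theta>\gamma$, for $\gamma\le1$. Only vertices with $w_i\theta>1/8$ contribute
to $H(bk)$.

The lower bound on $-\log\prob(\Cm\le k)$ now follows from Propositions
\ref{p:hubs} and \ref{p:bulk}. For $k<k_b$ we use $H\le\ell\le C_bB$ in place of
Proposition \ref{p:hubs}.

For the upper bound, Harris' inequality \cite{Har} for decreasing events gives,
for every $D\subseteq[n]$,
\begin{equation}\label{harris}
 \prob(\Cm\le k)\ge q([n]\setminus D)\prod_{j\in D}\prob(|\mathcal C(j)|\le k).
\end{equation}
Take $D=\{i\colon w_i\theta>\gamma_0\}$ and apply Propositions \ref{p:one} and
\ref{p:light}. Here $V\le CB$, because $\Delta+\vep(R)\ge\Delta/2$. For bounded $k$,
use instead that the graph has no edges with probability at least $\e^{-\ell/2}$.
\end{proof}

\section{Preliminaries}

\subsection{The function $\psi$}

Put $\bar\psi(y)=\psi(y)+(1-\nu)y=y-\chi(0,y)$.

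\begin{lemma}[Properties of $\psi$]\label{l:psi}
For $y>0$ and $a\ge1$,
\begin{equation}\label{psi}
 a\psi(y)\le\psi(ay)\le a^2\psi(y),\qquad
 \psi(y)\le\frac1\ell\sum_iw_i^2y\,(1\wedge w_iy)\le3\psi(y).
\end{equation}
Moreover, $1/(2k)\le\theta_k\le4/\sqrt k$. For $\gamma\le1$, the set
$\{i\colon w_i\theta_k>\gamma\}$ has at most $3\gamma^{-3}B(k)$ elements, and weight at
most $2\ell\theta_k/\gamma$. For $k\le k_*$,
\begin{equation}\label{Bbd}
 B(k)\ge(k_*/k)^{3/2},\qquad 1/(k\theta_k)\ge\|w\|_3^2/(3\ell).
\end{equation}
\end{lemma}

\begin{proof}
The function $f(x)/x$ increases, $f(x)/x^2$ decreases, and
$f(x)\le x(1\wedge x)\le3f(x)$. This gives \eqref{psi}. Jensen's inequality gives
$f(\nu y)\le\psi(y)\le\nu y$. Since $f(2)>1$ and $f(x)\ge x^2/4$ on $[0,2]$, the
bounds on $\theta_k$ follow. The bounds on the set follow from
$B(k)=\ell\theta_k\psi(\theta_k)$, from \eqref{psi} and from $\nu\le2$. Finally,
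$y_*=1/\|w\|_3$ satisfies $w_iy_*\le1$ for all $i$, so that
$1/(3k_*)\le\psi(y_*)\le1/k_*$. Hence $\theta_k\ge y_*\sqrt{k_*/k}$, which implies
\eqref{Bbd}.
\end{proof}

\begin{lemma}[Properties of $\Phi$ and $h$]\label{l:Phi}
Assume \eqref{crit}. Then $\psi/2\le\bar\psi\le2\psi$ on $[\theta,\infty)$, and
$\Phi(s)\le4\theta(1\vee sk)$. If $a\theta\le1/8$, then $h(a,k/2)\le1/2$.
For $a>0$ and $k/2\le t\le2k$,
\begin{equation}\label{hbd}
 \sup_{\theta\le y\le1/2}\{ay-8k\psi(y)\}\le h(a,t)\le
 a\theta+\sup_{0\le y\le1}\{ay-k\psi(y)/8\}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\psi(y)/y\ge\Delta$ for $y\ge\theta$. The equation
$y=\Phi(s)$ is equivalent to
\begin{equation}\label{sy}
 \bar\psi(y)=(\e^s-1)(1-y).
\end{equation}
For $y>4\theta$ we have $\bar\psi(y)>2/k\ge\e^{1/k}-1$, so $\Phi(1/k)\le4\theta$. The
function $\Phi$ is increasing and concave by \eqref{laplace} below. This gives
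the bounds on $\Phi(s)$ and $h(a,k/2)$. For $\theta\le y<1$, the solution $s$ of
\eqref{sy} is at least $\psi(y)/4$, and it is at most $4\psi(y)$ if $y\le1/2$. This
gives \eqref{hbd}.
\end{proof}

\subsection{The exploration and branching processes}

We use the continuous-time exploration of \cite{Lim,BDW}. Let $\xi_i$ be
independent exponential variables with rates $w_i/\ell$. We say that $i$
\emph{arrives} at time $\xi_i$. For $R\subseteq[n]$, put
\[
 X_R(t)=\sum_{i\in R}w_i\ind{\xi_i\le t}-t,\qquad N_R(t)=\sum_{i\in R}\ind{\xi_i\le t}.
\]
We drop the subscript when $R=[n]$. A single server spends time $w_i$ on vertex
$i$, and an arriving vertex is joined to the vertex in service. During a
service of length $a$, each vertex $i$ that has not yet arrived does so with
probability $1-\e^{-aw_i/\ell}$, independently. The queue therefore performs a
search of the subgraph induced by $R$. This has two consequences.

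\begin{itemize}
\item[(E1)] The clusters are distributed as the sets of vertices served in the
busy periods. The server is busy whenever $X_R>0$.
\item[(E2)] A \emph{root} of weight $a$ is a vertex outside $R$, real or auxiliary,
joined to each $i\in R$ with probability $1-\e^{-aw_i/\ell}$. It \emph{finds} the
vertices of $R$ connected to it. These are the vertices that arrive before the
first zero of $a+X_R$, and this time equals $a$ plus their weight. The clusters
adjacent to the root correspond to the busy periods of (E1) before that time.
\end{itemize}
At a stopping time $t$, the rest of the exploration is that of a root of weight
$a+X_R(t)$ in the set of vertices that have not arrived. Several roots can be
explored one after the other in this way.

Let $T$ be the total progeny of a branching process with offspring law
$\Poi(w_M)$, where $\prob(M=i)=w_i/\ell$. Let $S_a$ be the sum of a $\Poi(a)$ number
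of independent copies of $T$. Conditioning on the first generation shows that,
with $\e^{-\infty}=0$,
\begin{equation}\label{laplace}
 \Phi(s)=1-\E[\e^{-sT}],\qquad \E[\e^{-sS_a}]=\e^{-a\Phi(s)}.
\end{equation}
Letting each vertex arrive repeatedly gives the domination of Norros and Reittu
\cite{NR}.
\begin{itemize}
\item[(E3)] The sizes of the clusters adjacent to a root of weight $a$ are
dominated, one by one, by the summands of $S_a$. If $\vep(R)>0$, then the root
finds at most $a/\vep(R)$ vertices of $R$ on average.
\end{itemize}
Finally, $N_R(t)$ is a sum of independent indicators, so that Chernoff's bounds
apply to it, and
\begin{equation}\label{count}
 \E[N_R(t)]\ge t(1-t/\ell)-|[n]\setminus R|.
\end{equation}

\section{The upper tail: proof of Theorem \ref{thm:up}}\label{sec:up}

Let $k_*\le t\le\ell$, and put $y=t/\ell$, $a=1/y$ and $\omega=t/k_*$. Define
\[
 J^*(t)=\sup_{\lambda\ge0}\big\{-\lambda a-\log\E[\e^{\lambda X(t)}]\big\}\le J(t).
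\]
The supremum is attained, since $X(t)>-a$ with positive probability. Let
$\tilde\prob$ have density proportional to $\e^{\lambda X(t)}$, for the optimal
$\lambda$. Then $\tilde\E[X(t)]\ge-a$, and the relative entropy of $\tilde\prob$ with
respect to $\prob$ is $J^*(t)$.

\begin{lemma}[The tilted path stays positive]\label{l:tilt}
Fix $\eta\in(0,1/2)$ and let $\omega\ge C_\eta$. Then $\tilde\E[X(u)]>0$ for all
$u\in[\eta t,(1-\eta)t]$. The event $\mathcal E$ that $X>0$ on this interval
satisfies $\tilde\prob(\mathcal E)\ge1-C_\eta/\omega$.
\end{lemma}

\begin{proof}
Write $x_i=w_iy$. Under $\tilde\prob$ the $\xi_i$ remain independent, and
$p_i=\tilde\prob(\xi_i\le t)\ge1-\e^{-x_i}$. The law of $\xi_i$ given $\xi_i\le t$ is
unchanged. Put $g=\sum_iw_ip_i(1\wedge x_i)$. Since $x_i=\omega w_i/\|w\|_3$,
\[
 gy\ge\tfrac12\sum_i\min\{x_i,x_i^3\}\ge\omega/2 .
\]
In particular $a\le2g/\omega$. For $v\in[\eta,1-\eta]$ and $\omega$ large, it follows that
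\[
 \tilde\E[X(vt)]=v\tilde\E[X(t)]+\sum_iw_ip_i\Big(\frac{1-\e^{-vx_i}}{1-\e^{-x_i}}-v\Big)
 \ge-a+c_\eta g\ge c_\eta g/2 .
\]
Next, write $X(u)=X(t)+t-u-\sum_iw_i\ind{u<\xi_i\le t}$. Symmetrize the last sum,
condition on the $\xi_i$, and apply Doob's inequality in the order of the
$\xi_i$. This gives
\begin{align*}
 \tilde\E\Big[\sup_{\eta t\le u\le t}\big|X(u)-\tilde\E[X(u)]\big|^2\Big]
 &\le C\sum_iw_i^2\big(p_i(1-p_i)+\tilde\prob(\eta t<\xi_i\le t)\big)\\
 &\le C\sum_iw_i^2p_i\e^{-\eta x_i}\le\frac{Cg}{\eta y}.
\end{align*}
Hence $\tilde\prob(\mathcal E^c)\le C_\eta/(gy)\le2C_\eta/\omega$.
\end{proof}

\paragraph{The lower bound.}
Take $t=bk$ and $\eta$ with $(1-4\eta)b=1$. For $\omega$ large we have
$\tilde\prob(\mathcal E)\ge1/b$. The entropy inequality
$\tilde\prob(\mathcal E)\log(1/\prob(\mathcal E))\le J^*(t)+\log2$ then gives
$\prob(\mathcal E)\ge\frac14\e^{-bJ(t)}$. On $\mathcal E$, all vertices arriving in
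$[\eta t,(1-\eta)t]$ belong to one cluster, by (E1). Under $\prob$, their number
has mean at least $(1-2\eta)t(1-2y)$. This is at least $(1-3\eta)t$ when
$k\le c_b\ell$. Their number is therefore below $k$ with probability at most
$\e^{-c_bk}$.

\paragraph{The upper bound.}
Take $t=k/\sqrt b$ and $1-\eta=1/\sqrt b$. If $t>\ell$, no cluster has weight at
least $t$. Otherwise, an auxiliary root of weight $a$ is adjacent to such a
cluster, if one exists, with probability at least $1-\e^{-1}$. By (E2), such a
cluster exists with probability at most
$2\prob(X(t)\ge-a)\le2\e^{-J^*(t)}$. For $t'=(1-\eta)t=k/b$ and every
$\lambda'\ge0$, Jensen's inequality and Lemma \ref{l:tilt} give
\[
 \log\E[\e^{\lambda'X(t')}]\ge\lambda'\tilde\E[X(t')]-J^*(t)\ge-J^*(t).
\]
Thus $J(k/b)\le J^*(t)$.

It remains to exclude clusters with at least $k$ vertices and weight below $t$.
If $\mathcal C(j)$ is one, then the exploration from $j$ has an arrival before time
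$w_j$, and $k-2$ more within the next $t$ time units. The total arrival rate is
at most $1$. A union bound over $j$ gives the bound $\ell\,\prob(\Poi(t)\ge k-2)$.
Since $1/2\le\nu\le\ell\le2k_*^2$ and $k\ge C_bk_*$, this is at most $\e^{-c_bk}$. \qed

\section{An upper bound on the lower tail}

\subsection{Exploring many roots}

Each root depletes the graph for the later ones. The next lemma absorbs this
effect into a deterministic correction.

\begin{lemma}[A martingale bound]\label{l:mart}
Explore roots of weights $a_1,\dots,a_m$ successively in $R$. Let root $j$ find
$N_j$ vertices, and let $\zeta$ be the total time taken. Suppose that $t_0>0$,
$s_1\ge\dots\ge s_m\ge0$ and $y_1\ge\dots\ge y_m\ge0$ satisfy
\begin{equation}\label{star}
 \sum_{i\in R}\frac{w_i}\ell\,\frac{1-\e^{-s_j-y_jw_i}}{1+w_it_0/\ell}\ge y_j
 \qquad(1\le j\le m).
\end{equation}
Then $\E[\exp(-\sum_js_jN_j);\,\zeta\le t_0]\le\exp(-\sum_jy_ja_j)$.
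\end{lemma}

\begin{proof}
Let $c_{ij}$ be the second fraction in \eqref{star}. Put $c_i(u)=c_{ij}$ during
the exploration from root $j$, and $c_i(u)=0$ after $\zeta$. This process is
predictable and non-increasing. The process
\[
 \mathcal M_t=\prod_{i\in R}\big(1-c_i(\xi_i)\big)^{\ind{\xi_i\le t}}
 \exp\Big(\frac{w_i}\ell\int_0^{t\wedge\xi_i}c_i(u)\,du\Big)
\]
is a martingale of mean one. Suppose that $\zeta\le t_0$ and that root $j$ finds
$i$. Then $\int_{\xi_i}^\zeta c_i(u)\,du\le t_0c_{ij}$. With $x=w_it_0/\ell$, we have
\[
 (1-c_{ij})\e^{-xc_{ij}}\ge1-(1+x)c_{ij}=\e^{-s_j-y_jw_i}.
\]
Let $\zeta_j$ be the duration of the $j$th exploration, so that the weight found
in it is $\zeta_j-a_j$. By \eqref{star}, on $\{\zeta\le t_0\}$,
\[
 \mathcal M_\zeta\ge\exp\sum_j\big(y_j\zeta_j-s_jN_j-y_j(\zeta_j-a_j)\big)
 =\exp\sum_j(y_ja_j-s_jN_j).
\]
Optional stopping at $\zeta\wedge t_0$ completes the proof.
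\end{proof}

\subsection{Proof of Proposition \ref{p:hubs}}

Use the vertices of $D$ as roots in $R=[n]\setminus D$. If $\Cm\le k$, then
$N_j\le k$ for all $j\in D$. By Lemma \ref{l:psi}, there is an absolute constant
$C_0$ such that $t_0=C_0\ell\theta$ satisfies $|D|k\le t_0/4$ and $w(D)\le t_0/16$. For
large $k$, \eqref{count} gives $\E[N_R(t_0)]\ge t_0/2$. Hence
\begin{equation}\label{time}
 \prob(N_j\le k\ \forall j,\ \zeta>t_0)\le\prob(N_R(t_0)\le t_0/4)
 \le\e^{-t_0/16}\le\e^{-\sum_{j\in D}h(w_j,bk)}.
\end{equation}

We claim that there is a $K_b\geq1$ such that, for $k\ge k_b$ and $s\ge K_b/k$, the
pair $(s,\Phi(s)/b)$ satisfies \eqref{star}. Write $y=\Phi(s)$. By concavity of
$\chi(s,\cdot)$,
\begin{equation}\label{gain}
 \chi(s,y/b)\ge y/b+(1-1/b)(1-\e^{-s}).
\end{equation}
The left side of \eqref{star} falls short of $\chi(s,y/b)$ by at most
\begin{equation}\label{loss}
 C\sum_i\frac{w_i}\ell(1\wedge w_i\theta)\big[(1\wedge s)+(1\wedge w_iy)\big].
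\end{equation}
This includes the missing terms $i\in D$, because they have $w_i\theta>1/8$. For
every $\eta>0$,
\[
 (1\wedge x)(1\wedge x')\le\eta x'(1\wedge x')+\eta^{-1}x(1\wedge x),
\]
as one sees by distinguishing whether $x\le\eta x'$. By \eqref{psi}, the
expression \eqref{loss} is thus at most
$C[\theta(1\wedge s)+\eta\psi(y)+1/(\eta k)]$.

We have $\psi(y)\le4(1\wedge s)$. Indeed, if $y\le\theta$ then $\psi(y)\le1/k$, and
otherwise we use \eqref{sy}, $\psi(y)\le2\bar\psi(y)$ and $\psi(y)\le2$. For
$k\ge K_b$, therefore, \eqref{loss} is at most
\[
 C\big[\theta+\eta+1/(\eta K_b)\big](1\wedge s).
\]
Choose $\eta$ small, then $K_b$ large, and then $k_b$ large, recalling that
$\theta\le4/\sqrt k$. Then \eqref{loss} is below the last term of \eqref{gain},
which proves the claim.

Since $\Phi$ increases, we can choose $s_j\ge K_b/k$ with
$w_j\Phi(s_j)-bks_j\ge h(w_j,bk)-2K_b-1$. Order the roots by decreasing $s_j$, and
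take $y_j=\Phi(s_j)/b$. Lemma \ref{l:mart} gives
\[
 \prob(N_j\le k\ \forall j,\ \zeta\le t_0)
 \le\exp\Big(-\sum_{j\in D}\big(h(w_j,bk)/b-2K_b-1\big)\Big).
\]
Adding \eqref{time} finishes the proof. \qed

\subsection{Proof of Proposition \ref{p:bulk}}

Let $c_1=1/2000$ and $\lambda_0\le c_1/4$. Let $M\ge32$ be a large absolute constant,
and put $\gamma=c_1/(6M)$ and $y=\gamma\theta$. We distinguish two cases.

\paragraph{Case 1: $\psi(y)>c_1\gamma/k$.}
Here the hubs account for the whole cost. By \eqref{psi},
\[
 \psi(y)\le\frac{3\gamma^2M}k+\frac{\gamma\theta}\ell\sum_{i\colon w_i\theta>M}w_i^2 ,
\]
so the last sum exceeds $c_1\ell\Delta/2$. By \eqref{crit}, the set
$D=\{i\colon M/\theta<w_i\le k\}$ satisfies $\sum_{j\in D}(w_j\theta)^2\ge c_1B/4$. As
$D$ is non-empty, $M<k\theta\le4\sqrt k$, so $k\ge k_2$ if $M$ is large. For
$j\in D$, the point $w_j\theta^2/32$ lies in $[\theta,1/2]$. Inserting it in
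\eqref{hbd} and using \eqref{psi} gives $h(w_j,2k)\ge\frac3{128}(w_j\theta)^2$. For $M$
large, Proposition \ref{p:hubs} with $b=2$ now gives the bound $2\e^{-cB}$.

\paragraph{Case 2: $\psi(y)\le c_1\gamma/k$.}
Put $t_0=\ell y$, so that $t_0/k=\gamma B$. Take one auxiliary root of weight
$a=t_0\Delta/48$, and let it find $N_1$ vertices of $[n]$ in time $\zeta$. We show
that $N_1$ is rarely large when all clusters are small, and that it is rarely
small. By (E3) and the bound $\e^x-1\le3(1-\e^{-x})$ on $[0,1]$,
\begin{equation}\label{mgf}
 \E[\e^{N_1/k};\Cm\le k]\le\exp\big(a\E[\e^{(T\wedge k)/k}-1]\big)
 \le\e^{3a\Phi(1/k)}\le\e^{t_0/(4k)}.
\end{equation}
Hence $\prob(\Cm\le k,\,N_1>t_0/2)\le\e^{-t_0/(4k)}$. Since $y\le1/16$,
\eqref{count} gives
\[
 \prob(N_1\le t_0/2,\,\zeta>t_0)\le\prob(N(t_0)\le t_0/2)\le\e^{-ct_0}.
\]
Finally, let $s=\gamma/(48k)$, so that $ya=st_0$. We have
\[
 \chi(s,y)-y=(1-\e^{-s})\sum_i\frac{w_i}\ell\e^{-w_iy}-\bar\psi(y)
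 \ge\frac s4-\psi(y)-\frac{\lambda_0\gamma}k .
\]
The denominators in \eqref{star} cost at most $2ys+3\psi(y)\le s/8+3\psi(y)$.
Since $4\psi(y)+\lambda_0\gamma/k\le5c_1\gamma/k\le s/8$, condition \eqref{star} holds.
Lemma \ref{l:mart} gives $\prob(N_1\le t_0/2,\,\zeta\le t_0)\le\e^{-st_0/2}$. Each of
the three bounds is at most $\e^{-cB}$. \qed

\section{A lower bound on the lower tail}

\subsection{Proof of Proposition \ref{p:one}}

Put $a=w_j$, $t=k/b$, $h=h(a,t)$ and $\eta=1-1/\sqrt b$. For large $k$ we have
$t/(1-\eta)\le k-1$. By (E3), it suffices to bound $\prob(S_a\le t/(1-\eta))$ from
below.

Let $s\ge0$ maximize $a\Phi(s)-st$, where $\Phi(0)=\prob(T=\infty)$. Tilt the law
of $S_a$ by the density $\e^{a\Phi(s)-sS_a}\ind{S_a<\infty}$. The tilted mean
$m=a\Phi'(s)$ satisfies $m\le t$ and $sm=st$. If $s>0$, the tilted variance of
$sS_a$ is
\[
 a\E[(sT)^2\e^{-sT}]\le2a\E[1-\e^{-sT}-sT\e^{-sT}]=2h,
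\]
and if $s=0$ it vanishes. By the inequalities of Markov and Chebyshev, the event
\[
 \big\{S_a\le t/(1-\eta),\ \ sS_a\ge st-2\sqrt{h/\eta}\big\}
\]
has tilted probability at least $\eta/2$. Its original probability is thus at
least $\frac\eta2\exp(-h-2\sqrt{h/\eta})$. Since $2\sqrt{h/\eta}\le(b-1)h+C_b$, the
claim follows. \qed

\subsection{Proof of Proposition \ref{p:light}}

We use induction on $|R|$. We explore one cluster, and stop as soon as it
threatens to become large. The vertices discovered by then lower the potential
$V$ by enough to pay for ending the cluster.

We take $\lambda_0\le\gamma_0$. Write $u=\Delta+\vep(R)$, and note that
$\vep(R)\ge-\lambda_0\Delta$ and $u\ge\Delta/2$. Also note that $V$ decreases when
vertices are removed. The empty set is trivial.

\paragraph{Strongly subcritical sets.}
Suppose that $k^2u\ge6\ell$. Since $k^2\Delta=\ell/B\le\ell$, we have
$\vep(R)\ge5u/6$. By (E3), the expected number of ordered pairs of distinct
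connected vertices is at most $\ell/\vep(R)\le k^2/5$. A cluster with more than
$k$ vertices contains at least $k^2$ such pairs, so $q(R)\ge4/5\ge\e^{-V(R)}$. From
now on we assume that $k^2u<6\ell$.

\paragraph{The stopped exploration.}
Explore from any root $j\in R$ in $R\setminus\{j\}$. Let $R_t$ be the set of
vertices of $R\setminus\{j\}$ that have not arrived by time $t$, and put
\[
 a_t=w_j+X_{R\setminus\{j\}}(t),\qquad N_t=N_{R\setminus\{j\}}(t),\qquad
 Q_t=\sum_{i\in R\setminus R_t}w_i^2 .
\]
Let $x=\gamma_0ku$. All weights in $R$ are at most $\gamma_0k\Delta\le2x$. Let $\zeta$
be the first time at which one of the following holds:
\[
 a_t=0,\qquad a_t\ge x,\qquad Q_t\ge x^2,\qquad N_t\ge k/2,\qquad t=k/4 .
\]
Then $a_\zeta\le3x$, $Q_\zeta\le5x^2$ and $1+N_\zeta\le3k/4$. We claim that
\begin{equation}\label{danger}
 \prob(a_\zeta>0)\le6\E[Q_\zeta]/x^2+16\E[\zeta]/k^2 .
\end{equation}
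Put $\sigma(R')=\ell^{-1}\sum_{i\in R'}w_i^3$. The process
$Y_t=a_t+\int_0^t\vep(R_s)\,ds$ is a martingale, and
\[
 \E[Y_\zeta^2]=\E[Q_\zeta],\qquad \E\int_0^\zeta\sigma(R_s)\,ds\le\E[Q_\zeta].
\]
We go through the reasons for stopping with $a_\zeta>0$.
\begin{itemize}
\item The event $Q_\zeta\ge x^2$ is handled by Markov's inequality.
\item If $N_\zeta\ge k/2$, then the compensated counting process is at least $k/4$
at time $\zeta$. Its second moment at that time is at most $\E[\zeta]$.
\item If $a_\zeta\ge x$, then $Y_\zeta\ge x-\lambda_0\Delta k/4\ge x/2$.
\item If $\zeta=k/4$ and $\vep(R)\ge\Delta$, then $Y_\zeta\ge ku/8\ge x$.
\item If $\zeta=k/4$ and $\vep(R)<\Delta$, then $u\le2\Delta$. Every set $R'$ satisfies
\[
 \vep(R')+\frac{\theta\sigma(R')}2\ge1-\frac1{\ell\theta}\sum_{i\in R'}w_i(1-\e^{-w_i\theta})
 \ge\frac{\bar\psi(\theta)}\theta\ge\frac\Delta2 .
\]
Integrating over $[0,k/4]$ shows that either $Y_\zeta\ge k\Delta/16\ge x$, or
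$\int_0^\zeta\sigma(R_s)\,ds\ge(k\Delta)^2/8\ge x^2$.
\end{itemize}
The inequalities of Markov and Chebyshev now give \eqref{danger}.

\paragraph{Ending the cluster.}
Given the history up to $\zeta$, the exploration finds more than $k/4$ further
vertices with probability at most $1/2$. Indeed, if $\vep(R)\ge\Delta$, then by (E3)
their mean number is at most $3x/(u/2)=6\gamma_0k$. Otherwise
$a_\zeta\le6\gamma_0/\theta$, and (E3) and \eqref{laplace} bound the probability by
\[
 \frac{a_\zeta\Phi(1/k)}{1-\e^{-1/4}}\le120\gamma_0=\frac12 .
\]

\paragraph{The induction step.}
Let $\mathcal C$ be the cluster of $j$ within $R$. Since
$R\setminus\mathcal C\subseteq R_\zeta$, the induction hypothesis and Jensen's
inequality give
\[
 q(R)=\E\big[\ind{|\mathcal C|\le k}\,q(R\setminus\mathcal C)\big]
 \ge\E\big[2^{-\ind{a_\zeta>0}}\e^{-V(R_\zeta)}\big]
 \ge\exp\big(-\prob(a_\zeta>0)-\E[V(R_\zeta)]\big).
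\]
We have $\vep(R_\zeta)=\vep(R)+Q_\zeta/\ell$, and $Q_\zeta/\ell\le30\gamma_0^2u\le u$.
Moreover, $w(R)-w(R_\zeta)=a_\zeta+\zeta\ge\zeta$. Therefore
\[
 V(R)-V(R_\zeta)\ge\frac K{k^2}\Big(\frac{Q_\zeta}{2u^2}+\zeta\Big)
 =K\Big(\frac{\gamma_0^2Q_\zeta}{2x^2}+\frac\zeta{k^2}\Big).
\]
For $K=12/\gamma_0^2$, the expectation of the right side is at least the bound in
\eqref{danger}. Hence $q(R)\ge\e^{-V(R)}$. \qed

\section{Evaluation of the rates}

\subsection{Proof of Corollary \ref{cor}}

Let $t=\omega k_*$ with $\omega\ge1$, and let $y=t/\ell$. The proof of Lemma
\ref{l:psi} and \eqref{window} give $\ell y\psi(y)\ge\omega^2/3$ and
$\bar\psi(y)\ge\psi(y)/2$. For $p=1-\e^{-x}$ and $z\in[0,1]$, Taylor's formula in $z$
gives
\[
 \log\big(1+p(\e^{zx}-1)\big)\le zxp+\tfrac32z^2x^2(1\wedge x).
\]
Taking $\lambda=zy$ with $z=1/18$ and using \eqref{psi}, we obtain
\[
 J(t)\ge\ell y\big(z\bar\psi(y)-\tfrac92z^2\psi(y)\big)\ge\omega^2/216 .
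\]
The first bound follows from Theorem \ref{thm:up}. It is trivial for $k\le Ck_*$.

For the second bound, let $w_1$ be the largest weight. Suppose first that
$w_1\le5k$. If $5k>k_*$, there is nothing to prove. Otherwise \eqref{crit} holds
at $5k$ by \eqref{Bbd}, and we apply Proposition \ref{p:bulk} and \eqref{Bbd} at
$5k$. Suppose next that $w_1>5k$. Since $w_1^2\le2\ell$, \eqref{count} shows that the
degree of vertex $1$ has mean at least $w_1-3\ge2k$. It is thus at most $k$ with
probability at most $\e^{-k/4}$.

For optimality, choose $\vep_n$ so that $\nu=1$, which is allowed by
\eqref{nuerr} below. Then apply Theorem \ref{thm:gauss}(b), and Theorem
\ref{thm:stable}(a) with $\tau$ close to $3$. \qed

\subsection{Proofs of Theorems \ref{thm:gauss}(a) and \ref{thm:stable}}

From now on the weights are given by \eqref{weights}, and constants may depend
on $F$ and on the bound on $\vep_n$. In the setting of Theorem \ref{thm:gauss} we
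put $\delta=2$ and $\rho=2/3$. In both settings $\ell\sim\mu n$ and $k_*\asymp n^\rho$.

\paragraph{Sums over the weights.}
By monotonicity, $n^{-1}\sum_jG(j/n)^p$ differs from $\E[W^p]$ by at most
$\int_0^{1/n}G^p$. Using H\"older's inequality when $\delta=2$, we get
\begin{equation}\label{nuerr}
 |\nu-1|=O(n^{-(\delta-1)/(\delta+1)}).
\end{equation}
Let $g$ be continuous with $|g(x)|\le Cx^2(1\wedge x)$ and $g(x)/x^3\to g_0$ as
$x\to0$. If $y\to0$ and $ny^{\delta+1}\to\infty$, then
\begin{equation}\label{sums}
 \frac1{ny^{\delta+1}}\sum_jg(w_jy)\to
 \begin{cases}
 g_0\sigma\mu&\text{if }\delta=2,\\
 c_F(\tau-1)\int_0^\infty g(x)x^{-\tau}dx&\text{if }\delta<2.
 \end{cases}
\end{equation}
The first case follows from the uniform integrability of the $w_j^3$. The second
is a dominated Riemann sum, since $w_j\le C(n/j)^{1/(\tau-1)}$ for all $j$, and
$w_j\sim(c_Fn/j)^{1/(\tau-1)}$ uniformly for $j=o(n)$. In particular,
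$\psi(y)\sim\sigma y^2/2$ in the first case and $\psi(y)\sim A_\tau y^\delta$ in the
second.

\paragraph{The upper tails.}
With $y=t/\ell$,
\[
 J(t)=\sup_{z\ge0}\Big\{\sum_jg_z(w_jy)+z(1-\nu)\ell y^2\Big\}.
\]
For $n^\rho\ll t\ll n$, the last term is $o(ny^{\delta+1})$ for fixed $z$, by
\eqref{nuerr}. The limit \eqref{sums} applies to $g_z$, with $g_0=z(1-z)/2$. For
$\delta<2$, the $z$-derivative of $\int g_z(x)x^{-\tau}dx$ at $0$ is
$\int xf(x)x^{-\tau}dx>0$. As $z\to\infty$, this derivative decreases to
$\int(x^2-x)x^{-\tau}dx=-\infty$. Hence $0<I_\tau<\infty$.

All these functions are concave in $z$, and the limits tend to $-\infty$, so the
suprema converge. Thus $J(t)\sim\sigma\ell y^3/8$ if $\delta=2$, and
$J(t)\sim I_\tau c_Fny^{\tau-1}$ if $\delta<2$. In both cases $J(t)=o(t)$. Theorem
\ref{thm:up} with $b\downarrow1$ proves part (a) of both theorems.

\paragraph{The order of the lower tail.}
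Let $\delta<2$ and $k_0\le k\le n^\rho/\omega_0$, where $k_0$ and $\omega_0$ are large. By
\eqref{sums} and \eqref{psi}, we have $\theta\asymp k^{-1/\delta}$, and
$\psi(y)\asymp y^\delta$ on $[\theta,1]$. Hence
\[
 B\asymp nk^{-1-1/\delta}=\omega^{1+1/\delta},\qquad \Delta\asymp k^{-(\delta-1)/\delta}.
\]
Condition \eqref{crit} holds by \eqref{nuerr} and the bound
$\ell^{-1}\sum_{w_i>k}w_i^2=O(k^{1-\delta})$.

Let $k/2\le t\le2k$. By \eqref{hbd}, $h(a,t)$ is at most a constant times
$a\wedge(a^\delta/k)^{1/(\delta-1)}$ when $a\theta>1/8$. It is at least a constant times
this expression when $a\theta$ is large. Since $w_j\theta\asymp(B/j)^{1/(\delta+1)}$ for
$j\le cn$, Theorem \ref{thm:low} gives
\[
 -\log\prob(\Cm\le k)\asymp B+\sum_{j\le B}\min\big\{(n/j)^{1/(\delta+1)},\,(B/j)^\beta\big\}.
\]
Up to constants, the minimum is its first entry for $j\le j_0=nk^{-(\delta+1)}$, and
its second entry for $j>j_0$. If $j_0\ge1$, the terms $j\le j_0$ contribute an
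amount of order $nk^{-\delta}$. The total is therefore of order
\[
 B\ \ (\beta<1),\qquad B\log\Big(2+\frac B{j_0\vee1}\Big)\ \ (\beta=1),\qquad
 B^\beta(j_0\vee1)^{1-\beta}\ \ (\beta>1).
\]
These are the three expressions in Theorem \ref{thm:stable}(b). For $k<k_0$, all
three expressions in the theorem are of order $n$. In that case we use
$\e^{-\ell/2}\le\prob(\Cm\le k)\le\prob(\Cm\le k_0)$.

\paragraph{The constant for $\tau\le\tau_*$.}
Let $n^{1/(\tau-1)}\ll k\ll n^\rho$, so that $w_1\ll k$. Suppose that $a\le w_1$ and
$a\theta\to\infty$. The supremum defining $h(a,t)$ is then attained where
$y=\Phi(s)\asymp(a/k)^{1/(\delta-1)}$. In this range $\theta\ll y\ll1$, and \eqref{sy} gives
$s\sim A_\tau y^\delta$. Hence
\[
 h(a,t)\sim\sup_{y\geq0}\{ay-tA_\tau y^\delta\}
 =(\delta-1)\Big(\frac{a^\delta}{\delta^\delta A_\tau t}\Big)^{1/(\delta-1)}.
\]
Uniformly for $j=o(B)$, this means that
$h(w_j,t)\sim d_\tau(\omega k/t)^{1/(\delta-1)}j^{-\beta}$. Only $O(B)$ vertices
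contribute to $H(t)$, and each contributes at most $C\omega^{1/(\delta-1)}j^{-\beta}$.
Therefore $H(t)$ is asymptotic to $d_\tau(\omega k/t)^{1/(\delta-1)}$ times
$\sum_jj^{-\beta}$ if $\beta>1$, and times $\log B\sim\varphi\log\omega$ if $\beta=1$. In both
cases $B=o(H(t))$. Theorem \ref{thm:low} with $b\downarrow1$ proves part (c). \qed

\subsection{Proof of Theorem \ref{thm:gauss}(b)}

Put $m=\ell\sigma^{-1/2}k^{-3/2}$, which tends to infinity. We must show that
$-\log\prob(\Cm\le k)\sim\kappa m$. We have $\theta\asymp k^{-1/2}$ and $B\asymp m$, and
\eqref{crit} holds for large $n$.

\paragraph{Removing the hubs.}
By uniform integrability, we can let $\gamma_n\to0$ so slowly that
$D=\{i\colon w_i>\gamma_n\sqrt k\}$ satisfies $\sum_{i\in D}w_i^3=o(\gamma_n^3n)$. Then
$|D|=o(m)$ and $\sum_{i\in D}w_i^2=o(n/\sqrt k)$. By \eqref{hbd} and $\psi(y)\ge f(\nu y)$,
we have $h(a,k/2)\le C(1+a^2/k)$. With $R_0=[n]\setminus D$, \eqref{harris} and
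Proposition \ref{p:one} give
\[
 \e^{-o(m)}q(R_0)\le\prob(\Cm\le k)\le q(R_0).
\]

\paragraph{One block of the exploration.}
For $R\subseteq R_0$, put $v(R)=\vep(R)\sqrt{k/\sigma}$. Then $v(R)\ge v(R_0)$, and
$v(R_0)\to0$. Let $\mathcal D$ be the set found in $R$ by an auxiliary root of weight
$a=\sqrt{k\sigma}$. Let $\mathcal G$ be the event that all clusters adjacent to this
root have at most $k$ vertices, and put $Z=\sum_{i\in\mathcal D}w_i^2/(k\sigma)$. Then
\begin{equation}\label{block}
 q(R)=\E[q(R\setminus\mathcal D);\mathcal G],\qquad v(R\setminus\mathcal D)=v(R)+Z/m .
\end{equation}

\begin{lemma}[The limit of a block]\label{l:block}
Let $R\subseteq R_0$ depend on $n$, with $v(R)\to v\in[0,\infty)$. Then
$(Z,\mathbf 1_{\mathcal G})$ converges in law to $(Z_\infty,\mathbf 1_{\mathcal G_\infty})$. Here
$Z_\infty$ is the sum of the points of a Poisson process with intensity $\pi_v$,
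and $\mathcal G_\infty$ is the event that no point exceeds $1$. For all fixed $U$ and
$\lambda$, the expectation $\E[\e^{\lambda(Z\wedge Um)};\mathcal G]$ remains bounded.
\end{lemma}

\begin{proof}
We have $\sum_{i\notin R}w_i^2=o(n)$. By Cauchy--Schwarz and uniform integrability,
$w(R)\sim\ell$ and $\sum_{i\in R}w_i^3\sim\sigma\ell$. Put
$Q(t)=\sum_{i\in R}w_i^2\ind{\xi_i\le t}$. Since $w_i\le\gamma_n\sqrt k$ on $R$, Chebyshev's
inequality gives $N_R(kt)/k\to t$ and $Q(kt)/(k\sigma)\to t$, locally uniformly in
probability.

The process $X_R(kt)/a$ has jumps of size $o(1)$ and quadratic variation
$Q(kt)/(k\sigma)$. Its drift is $-v(R)-Q(kt)/(k\sigma m)$. By the martingale central
limit theorem, it converges to a Brownian motion with drift $-v$. The passage
time to $-1$, and the length of the longest excursion above the running minimum
before that time, converge along with it, as in \cite[Lemma 7]{Ald}. In the
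limit, the lengths of these excursions form a Poisson process with intensity
$\pi_v$, and almost surely none equals $1$. Together with (E2) and the limits of
$N_R$ and $Q$, this proves the first claim.

For the second claim, let $z\le Um$ and $t=zk/2$, so that $t=o(\ell)$. If $Z>z$, then
\[
 |\mathcal D|\ge t/2,\qquad\text{or}\qquad N_R(t)<t/2,\qquad\text{or}\qquad Q(t)>zk\sigma .
\]
Fix $\lambda>0$. As in \eqref{mgf},
$\E[\e^{\lambda|\mathcal D|/k};\mathcal G]\le\e^{C_\lambda a\Phi(1/k)}=O(1)$. Chernoff's bound
gives $\prob(N_R(t)<t/2)\le\e^{-czk}$. Finally,
$\E[\e^{\lambda Q(t)/(k\sigma)}]\le\e^{(1+o(1))\lambda z/2}$, uniformly in $z$. Hence
$\prob(Z>z,\mathcal G)\le C_\lambda\e^{-\lambda z/4}$ for large $n$. Since $\lambda$ is
arbitrary, the claim follows.
\end{proof}

\paragraph{An extremal argument.}
Note that $\E[\e^{rZ_\infty};\mathcal G_\infty]=\e^{\Lambda(v,r)}$, with $\Lambda$ as in
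\eqref{Lambda}. Fix $U>0$ and $\eta\in(0,1)$, and put
\[
 V_\pm(v)=(1\pm\eta)\,m\int_{v\wedge(U+1)}^{U+1}r(u)\,du .
\]
Let $R$ maximize $q(R)\e^{V_-(v(R))}$ over the subsets of $R_0$. Since $q(R)>0$,
\eqref{block} implies that
\[
 1\le\E\big[\e^{V_-(v(R))-V_-(v(R)+Z/m)};\mathcal G\big].
\]
Suppose that $v(R)\to v\le U$ along a subsequence. By Lemma \ref{l:block}, the
right side then converges to $\e^{\Lambda(v,(1-\eta)r(v))}<1$, which is a
contradiction. Thus $v(R)>U$ for large $n$, and the maximum is at most
$\e^{V_-(U)}$. Therefore
\[
 -\log q(R_0)\ge(1-\eta)\,m\int_0^Ur(u)\,du-o(m).
\]
In the same way, a minimizer $R$ of $q(R)\e^{V_+(v(R))}$ has $v(R)>U$ for large $n$.
For such a set, Proposition \ref{p:light} gives $-\log q(R)\le Km/U+o(m)$.
Therefore
\[
 -\log q(R_0)\le(1+\eta)\kappa m+Km/U+o(m).
\]
Letting $\eta\downarrow0$ and $U\to\infty$ completes the proof. \qed

\end{document}
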